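\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ejm}[thm]{Example}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{Res}
\newcommand\bn{{\mathbb N}}
\newcommand\bz{{\mathbb Z}}
\newcommand\bq{{\mathbb Q}}
\newcommand\bc{{\mathbb C}}
\newcommand\cB{{\mathcal B}}
\newcommand\cD{{\mathcal D}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cX{{\mathcal X}}
\newcommand\CR{{\mathcal{CR}}}
\newcommand\one{{\mathbf 1}}

\title[Bernstein polynomial of quasi-ordinary singularities]{Bernstein polynomial of irreducible quasi-ordinary hypersurface singularities}
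\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Artal, Cassou-Nogu\`es, Luengo and Melle found the roots shared by the Bernstein polynomials of all plane branches with a given topology, in the case of two Puiseux pairs and distinct monodromy eigenvalues. We extend their theorem to irreducible quasi-ordinary hypersurfaces of any dimension, with any number of characteristic exponents and no condition on the monodromy. All roots lie in $(-2,0)$. We determine the generic roots, the common roots in $(-2,-1]$, and the common roots in $(-1,0)$ outside an explicit exceptional set. This set contributes nothing for large classes of exponents, and for surfaces its contribution is always computable. An example shows that it can contain common roots which the semigroups do not predict.
\end{abstract}

\maketitle

\section*{Introduction}

The Bernstein polynomial of a hypersurface germ may change when the germ is deformed with constant topology, and one would like to know which of its roots cannot change. This question has mostly been studied for plane curves. Here we study it for irreducible quasi-ordinary hypersurfaces. They are the analogue of plane branches in higher dimension, and their singularities are usually not isolated.

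For a germ $f:(\bc^{d+1},0)\to(\bc,0)$, the \emph{Bernstein polynomial} $b_f(s)$ is the monic polynomial of least degree such that
\[
P(s)\cdot f^{s+1}=b_f(s)\,f^s
\]
for some holomorphic differential operator $P(s)$, polynomial in $s$. Let $R_f$ be the set of roots of $b_f(-s)$. It contains $1$, it consists of positive rational numbers \cite{K}, and it lies in $(0,d+1)$ for $d\ge1$ \cite{S}.

For branches with one Puiseux pair, the variation of $R_f$ was described by Cassou-Nogu\`es \cite{CN}. For two Puiseux pairs and distinct eigenvalues, the main theorem of \cite{ACLM} gives the common roots in terms of two semigroups. Blanco \cite{B24} produced a set of common roots for every plane curve and asked whether there are others. Blanco and G\'omez-L\'opez \cite{BG} gave equations for the strata of a family of branches by the poles of the complex zeta function, and by $R_f$ when the eigenvalues are distinct. For quasi-ordinary hypersurfaces, the monodromy conjecture was proved in \cite{ACLM05}, and $\min R_f$ was computed in the irreducible case in \cite{BGG}.

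Let $x=(x_1,\dots,x_d)$, and let $f\in\bc\{x\}[y]$ be an irreducible Weierstrass polynomial of degree $n\ge2$ which is \emph{quasi-ordinary}: its discriminant is a monomial times a unit. We order $\bq^d$ coordinatewise, and $<$ means $\le$ and $\ne$. By \cite[Proposition 1.3]{G}, after a translation of $y$ a root of $f$ is
\begin{equation}\label{root}
\zeta=\sum_{l=1}^g a_lx^{\lambda_l}(1+\eta_l),\qquad a_l\in\bc^*,\qquad
\eta_l=\sum_{\delta\in M_l,\ \delta>0}\eta_{l,\delta}\,x^\delta .
\end{equation}
Here $0=\lambda_0<\lambda_1<\dots<\lambda_g$, $M_0=\bz^d$ and $M_l=M_{l-1}+\bz\lambda_l\ne M_{l-1}$. Conversely, every convergent series \eqref{root} is a root of such a polynomial. The \emph{characteristic exponents} $\lambda_l$, once normalized, classify the embedded topological type \cite{G,L}. We fix them, we call $\cQ$ the set of all corresponding $f$, and we want to compute
\[
\CR:=\bigcap_{f\in\cQ}R_f .
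\]

Put $n_l=[M_l:M_{l-1}]$, $D_l=n_1\cdots n_l$ and $e_l=n/D_l$, so that $e_0=n$ and $e_g=1$. Let
\begin{gather*}
\gamma_1=\lambda_1,\quad \gamma_{l+1}=n_l\gamma_l+\lambda_{l+1}-\lambda_l,\quad N_l=e_{l-1}\gamma_l,\quad
v_l(m)=\sum_{t=0}^{l-1}\Big\lfloor\frac m{D_t}\Big\rfloor(\lambda_{t+1}-\lambda_t),\\
K_l=\{k\mid\lambda_{l,k}\ne0\},\qquad \alpha_{l,k}=\frac{1+\lambda_{l,k}}{N_{l,k}}\quad(k\in K_l).
\end{gather*}
Write the $k$-th projection of $M_l$ as $\frac1{D_l^k}\bz$ and put $n_l^k=D_l^k/D_{l-1}^k$. Let $\Gamma_l^k$ be the semigroup generated by $1,\gamma_1^k,\dots,\gamma_l^k$, where $\gamma_1^k=\lambda_{1,k}$ and $\gamma_{t+1}^k=n_t^k\gamma_t^k+\lambda_{t+1,k}-\lambda_{t,k}$.

Given $\alpha\in\bq$ and $1\le l\le g$, a \emph{weight of level $l$} is a vector $w=\nu-\alpha N_l$ with $\nu\in M_l\setminus M_{l-1}$. It is \emph{special} if $\alpha e_{l-1}\in\bz$ and $w\in M_{l-1}$, and \emph{ordinary} otherwise. We put $S(w)=\{k\mid w_k\in\bz_{<0}\}$. The candidates are the following finite subsets of $(0,1)\cap\bq$:
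\begin{align*}
C_{l,k}&=\{\alpha\mid w_k\in\bz\text{ for some ordinary weight $w$ of level }l\}\qquad(k\in K_l),\\
C_l&=\{\alpha\mid \alpha e_{l-1}\in\bz,\ \alpha e_l\notin\bz\}\ \text{ if }|K_l|\ge2,\qquad C_l=\emptyset\ \text{ if }|K_l|=1.
\end{align*}

Coincidences between levels lead to a condition of Hall type. Let $J_\alpha$ be the set of $l$ such that $|K_l|=d$ and $0$ is a weight of level $l$, required to be ordinary if $d=1$. With $\one=(1,\dots,1)$, let
\[
Z_l=\{(m,\mu)\in\{0,\dots,n-1\}\times\bn^d\mid \one+\mu+\lambda_l+v_l(m)\le\alpha N_l\}.
\]
Let $\cH$ be the set of $\alpha\in(0,1)$ such that $|\bigcup_{l\in J}Z_l|<|J|$ for some $J\subset J_\alpha$. We define
\begin{align*}
\cB^-&=\bigcup_{l,\,k\in K_l}\{\alpha\in C_{l,k}\mid(\alpha-\alpha_{l,k})N_{l,k}\in\Gamma_l^k\}\ \cup\ \bigcup_l\{\alpha\in C_l\mid\alpha e_l>1\},\\
\cB^+&=\bigcup_{l,\,k\in K_l}\{\alpha\in C_{l,k}\cup C_l\mid\alpha<\alpha_{l,k}\}\ \cup\ \cH,\\
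\cB&=\cB^-\cup\{1\}\cup(1+\cB^+).
\end{align*}

Finally, let $\Sigma=\sum_{t=1}^{g-1}\bn(\lambda_{t+1}-\lambda_t)$, and consider the weights $w=\nu-\alpha N_l$ with $\nu\in\lambda_l+\bn^d+\bn\lambda_1+\Sigma$. A \emph{slot} of level $l$ is a subset of $S(w)$, for such a $w$, with one element if $w$ is ordinary and two if $w$ is special. The \emph{exceptional set} $\cX$ consists of the $\alpha\in(0,1)\setminus\cB^-$ for which some level has more than one slot.

Our main result, Theorem~\ref{main}, says that for all $d$, $g$ and $\lambda_1,\dots,\lambda_g$
\[
\cB\subset\CR\subset\cB\cup\cX .
\]
For $d=1$ the set $\cX$ is empty, and the theorem of \cite{ACLM} is the case $d=1$, $g=2$ with distinct eigenvalues. We also prove that $R_f\subset(0,2)$ in every dimension (Theorem~\ref{crit}), and we compute $R_f$ for generic $f$ (Corollary~\ref{generic}).

In \S\ref{sec:exc} we study $\cX$. Call the exponents \emph{coprime} if, for each $l$, the integers $D_l^k\gamma_{l,k}$, $k\in K_l$, are pairwise coprime. In that case $|\cX|\le\sum(n_l-1)$. We prove that $\CR=\cB$ if $g=1$, and also if the exponents are coprime and grow fast enough, for any $d$ and $g$. For $d=2$ each element of $\cX$ is decided by a finite system of polynomial equations.

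The last section contains examples. One of them shows that $\CR=\cB$ is false in general, already for $d=g=2$. We have no closed formula for $\CR\cap\cX$, and we do not discuss the multiplicities of the roots.

Two ideas come from \cite{CN,ACLM}: computing with beta integrals, and cancelling each of them with its own coefficient of $f$. Semiroots are used as in \cite{GP}, and our description of $\cD$-modules along a normal crossing is in the spirit of \cite{GGM}. We integrate in $y$ only. This gives necessary and sufficient conditions for a number to be a root, whatever the monodromy is.

\numberwithin{equation}{section}
\section{One variable integrals and Bernstein polynomial}

Fix $f\in\cQ$ and $\alpha\in[0,1)\cap\bq$. Put $s=-\alpha+\epsilon$, $A=\bc[[\epsilon]]$ and $\cO=\bc[[x,\epsilon]]$, and let $\ord$ be the order in $\epsilon$. Let $r\ge0$ be the least index with $\alpha e_r\notin\bz$, and $r=g+1$ if $\alpha=0$.

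We have $\gamma_l\equiv\lambda_l\bmod M_{l-1}$ and $n_l\gamma_l\in M_{l-1}$. So the weights of a level $l<r$ are the elements of $M_l\setminus M_{l-1}$. Special weights occur only at level $r$, when $1\le r\le g$, and they are all the elements of $M_{r-1}$. In that case a class $\chi\in\bq^d/\bz^d$ contained in $M_{r-1}$ is called \emph{special}, and $i=i(\chi)\ge0$ denotes the least index with $\chi\subset M_i$. For any class $\chi$ we put $S_l=\{k\in K_l\mid\chi_k=\bz\}$ and $S_0=\emptyset$.

Write $0\le m<n$ as $\sum b_tD_{t-1}$ with $0\le b_t<n_t$, and put $m_t=\lfloor m/D_t\rfloor$. By induction,
\[
v_l(m)=\sum_{t\le l}b_t\gamma_t+m_ln_l\gamma_l,\qquad \lambda_l+\sum_{t\le l}(n_t-1)\gamma_t=n_l\gamma_l,
\]
and the sums $\sum_{t\le l}b_t\gamma_t$ represent each class of $M_l/\bz^d$ once. Moreover
\begin{equation}\label{wl}
w_l(m):=\lambda_l+v_l(m)-\alpha N_l=\sum_{t=0}^{l-1}(m_t+1-\alpha e_t)(\lambda_{t+1}-\lambda_t)\le(m_l+1-\alpha e_l)\,n_l\gamma_l .
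\end{equation}

Let $\zeta_t$ be the sum of the first $t$ terms of \eqref{root}. Its conjugates $\sigma\zeta_t$ are obtained by multiplying the $x_k^{1/n}$ by $n$-th roots of unity. Let $f_t$ be its minimal polynomial, so that $f_0=y$ and $f_g=f$. Then $h_m=\prod_t f_{t-1}^{b_t}$ is monic of degree $m$.

At level $l$ we substitute
\[
y=\zeta_{l-1}+a_lx^{\lambda_l}u .
\]
Each $y-\sigma\zeta_t$ becomes $a_jx^{\lambda_j}$, for some $j\le l$, times a \emph{normalized factor}. At $x=0$ this factor is a nonzero constant if $j<l$. The case $j=l$ occurs when $t\ge l-1$ and $\sigma\zeta_{l-1}=\zeta_{l-1}$. The factor is then $u$ if $t=l-1$, and $u-\xi(1+\sigma\eta_l)+\cdots$ if $t\ge l$, where $\sigma x^{\lambda_l}=\xi x^{\lambda_l}$ and the dots come from $\zeta_t-\zeta_l$. Multiplying the factors we get, up to nonzero constants and monomials in $a_1,\dots,a_l$,
\[
f=x^{N_l}F_l,\quad F_l|_{x=0}=(1-u^{n_l})^{e_l},\qquad
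h_m=x^{v_l(m)}H,\quad H|_{x=0}=u^{b_l}(1-u^{n_l})^{m_l}.
\]

For $h\in\cO[y,1/f]$ expand $hF_l^s\,dy=\sum_{\nu\in M_l}x^\nu\omega_{l,\nu}$, where $dy=a_lx^{\lambda_l}du$. Each $\omega_{l,\nu}$ is a finite $A$-linear combination of forms $u^a(1-u^{n_l})^{e_ls+b}du$, with $a\ge0$, $b\in\bz$ and $\nu\equiv(a+1)\lambda_l\bmod M_{l-1}$. We integrate them by analytic continuation in $s$, using the beta function:
\[
I_l(a,b):=\int_0^1u^a(1-u^{n_l})^{e_ls+b}du=\frac1{n_l}\boldsymbol B\Big(\frac{a+1}{n_l},\,e_ls+b+1\Big).
\]
Equivalently, if $\mathcal C$ is a loop based at $0$ which follows $[0,1]$ and turns around $1$,
\begin{equation}\label{loop}
\big(1-e^{2\pi\sqrt{-1}\,e_ls}\big)\int_0^1=\int_{\mathcal C}.
\end{equation}

\begin{dfn}
For a weight $w=\nu-\alpha N_l$ of level $l$, put $c_{l,w}(h)=\int_0^1\omega_{l,\nu}$.
\end{dfn}

Only integrals with $n_l\nmid a+1$ occur, and $w$ is special if and only if $\alpha e_{l-1}\in a+1+n_l\bz$. Writing $\boldsymbol B$ with gamma functions gives the next lemma.

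\begin{lema}\label{beta}
Let $n_l\nmid a+1$. If $l<r$, then $\ord I_l(a,b)$ is $-1$ for $b<\alpha e_l$ and $0$ otherwise. If $l\ge r$, it is $1$ when the weight is special and $a+1+n_lb<\alpha e_{l-1}$, and $0$ otherwise.
\end{lema}

We give the variable $a_t$ the \emph{height} $\lambda_t$, and $\eta_{t,\delta}$ the height $\lambda_t+\delta$.

\begin{lema}\label{coef}
Let $w=w_l(m)+\delta$ be a weight of level $l$ and $c=c_{l,w}(h_m)$. Then $c=0$ unless $\delta\ge0$, and $c$ is a polynomial in the $a_t^{\pm1}$ and $\eta_{t,\delta'}$ which involves only variables of height $\le\lambda_l+\delta$. There is a nonzero monomial $\kappa$ in $a_1,\dots,a_l$, of positive degree in $a_l$, such that
\[
c=\kappa\,I_l(b_l,m_l)\ \text{ if }\delta=0,\qquad
\frac{\partial c}{\partial\eta_{l,\delta}}=\kappa\,n_l(e_ls+m_l)\,I_l(b_l+b,m_l-1)\ \text{ if }\delta>0,
\]
where $0\le b<n_l$ and $\delta\equiv b\lambda_l\bmod M_{l-1}$.
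\end{lema}

\begin{proof}
In a factor normalized by $a_jx^{\lambda_j}$, a variable other than $a_j$, of height $\mu$, comes with a multiple of $x^{\mu-\lambda_j}$. Since $j\le l$, it contributes to $x^\delta$ only if $\mu\le\lambda_l+\delta$. In particular $\eta_{l,\delta}$ contributes only through the factors with $j=l$, and linearly. The formula for the derivative follows from
\[
\prod_{\xi^{n_l}=1}\big(u-\xi-\eta\,\xi^{b+1}x^\delta\big)\equiv-\big(1-u^{n_l}+n_l\eta\,u^bx^\delta\big)\mod\eta^2.\qedhere
\]
\end{proof}

Special classes link two levels. The following statement is proved in Appendix~\ref{app}.

\begin{clm}\label{glue}
Let $\chi$ be special, $w\in\chi$ and $h\in\cO[y,1/f]$. If $i\ge1$, then $\epsilon\,c_{i,w}(h)\equiv\kappa_i\,c_{r,w}(h)\bmod\epsilon$, where $\kappa_i\in\bc^*$ does not depend on $w$ or $h$. If $i=0$ and $S(w)\ne\emptyset$, then $c_{r,w}(h)\in\epsilon A$.
\end{clm}

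\begin{lema}\label{special}
Let $\chi$ be special. If $w\in\chi$ and $S(w)\not\subset S_i$, then $c_{r,w}(h)\in\epsilon A$ for all $h$. On the other hand, $c_{r,w}(h_m)$ is a unit for some $m$ and some $w\in\chi$ with $S(w)=S_i$.
\end{lema}

\begin{proof}
At any level $l$, no negative power of $x_k$ occurs for $k\notin K_l$. Hence
\begin{equation}\label{support}
c_{l,w}=0\quad\text{if }S(w)\not\subset S_l,
\end{equation}
and the first assertion follows from Claim~\ref{glue}. For the second, take $m'<D_i$ with $-v_i(m')\in\chi$ and put $m=\alpha n-1-m'$. Then $m_t=\alpha e_t-1-m'_t$ for $t<r$. So $w_r(m)=-v_i(m')$, which is negative exactly on $K_i$. Since $b_r+1+n_rm_r=\alpha e_{r-1}$, the integral $I_r(b_r,m_r)$ is a unit.
\end{proof}

We now relate these integrals to $b_f$. Let $\cD_x=\cO\langle\partial_{x_1},\dots,\partial_{x_d}\rangle$, $\cD=\cD_x\langle y,\partial_y\rangle$, and
\[
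\cN=\cO[y,1/f]f^s,\qquad\cN_p=\cD f^{s-p},\qquad\cG=\cN/\partial_y\cN .
\]
The image $L_p$ of $\cN_p$ in $\cG$ is generated over $\cD_x$ by the $hf^{s-p}$, $h\in\bc\{x\}[y]$.

\begin{lema}\label{image}
$\alpha+p\in R_f$ if and only if $L_p\ne L_{p-1}$.
\end{lema}

\begin{proof}
Consider the ideal of those $\phi\in\bc\{x\}[y,s]$ such that $\phi f^s$ is a linear combination of derivatives of $f^{s+1}$. It contains $f$, and its formation commutes with flat extensions. By Weierstrass division, the quotient by it is finite over $\bc\{x\}$ and does not change on passing to $\bc\{x,y\}[s]$. So the maximal ideals of the quotient are the $(x,y,s+\beta)$, $\beta\in R_f$. By completion, $\alpha+p\in R_f$ if and only if $\cN_p\ne\cN_{p-1}$.

The operator $\partial_y$ is injective on $\cN/\cN_p$: if $\partial_yv=0$ and $f^av=0$, apply $\partial_y^{na}$ to the second equation. So if $L_p=L_{p-1}$, then $\partial_y$ is surjective on the cyclic module $\cN_p/\cN_{p-1}$. Suppose that this module is nonzero, and take a simple quotient. On it, each element of $\cO[y]$ is injective or locally nilpotent. Since $f$ is monic, some $\phi=\partial_y^jf$ is locally nilpotent while $\phi_y$ is injective. Take $v\ne0$ with $\phi v=0$, write $v=\partial_yv'$, and let $a\ge1$ be minimal with $\phi^av'=0$. Then $0=\partial_y(\phi^av')=a\phi_y\phi^{a-1}v'$, a contradiction.
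\end{proof}

Write the discriminant as $\Delta=\phi f+\psi f_y$. In $\cG$ we have
\begin{gather}
(s-p)\Delta hf^{s-p-1}=\big((s-p)\phi h-(\psi h)_y\big)f^{s-p},\label{red1}\\
0=\partial_y(y^af^{s+1})=\big((a+n(s+1))y^{a+n-1}+\cdots\big)f^s.\label{red2}
\end{gather}
By \eqref{red2}, each $hf^s$ with $h\in\cO[y]$ is an $\cO$-linear combination of $h_0f^s,\dots,h_{n-2}f^s$.

Let $\mathcal W$ be the $\cD_x$-module of series $\sum_{l,w}c_{l,w}x^{w+\epsilon N_l}E_l$. Here the $E_l$ are basis vectors, $c_{l,w}\in\epsilon^{-1}A$, and $w$ runs over a set of weights of level $l$ which is bounded below. The integrals define a $\cD_x$-linear map
\[
P:\cG\to\mathcal W,\qquad P(hf^s)=\sum_{l,w}c_{l,w}(h)\,x^{w+\epsilon N_l}E_l .
\]
Indeed, exact forms integrate to zero, since the boundary term at $u=0$ only involves $\nu\in M_{l-1}$. Also, the derivatives in $x_k$ at fixed $y$ and at fixed $u$ differ by an exact form.

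For $v\in\mathcal W$ put $c_w(v)=\sum_lc_{l,w}E_l$. Let $\mathsf N_k$ be the operator $E_l\mapsto N_{l,k}E_l$, and $\mathsf N_S=\prod_{k\in S}\mathsf N_k$.

\begin{lema}\label{cube}
Let $L\subset\mathcal W$ be a $\cD_x$-submodule. For $w$ in a fixed class $\chi$, the $A$-module $c_w(L)$ depends only on $S=S(w)$; call it $L_S$. Then
\begin{equation}\label{rules}
L_{S'}\subset L_S\ \text{ for }S'\supset S,\qquad\epsilon\,\mathsf N_kL_{S\setminus\{k\}}\subset L_S\ \text{ for all }k,
\end{equation}
and $L=\{v\mid c_w(v)\in L_{S(w)}\text{ for all }w\}$. Conversely, families of $A$-modules satisfying \eqref{rules} define a $\cD_x$-submodule in this way.
\end{lema}

\begin{proof}
The series with a given lower bound on the weights form a finitely generated $\cO$-module $\Lambda$. If $\mathfrak m$ is the maximal ideal of $\cO$, then $L\cap\Lambda$ is $\mathfrak m$-adically closed. On $\Lambda/\mathfrak m^q\Lambda$, the decomposition by weights is the one into joint generalized eigenspaces of the $x_k\partial_{x_k}$. So a series belongs to $L$ if and only if all its components do.

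Let $w'$ be obtained from $w$ by subtracting $1$ from $w_k$. Stability under $x_k$ and $\partial_{x_k}$ means $c_{w'}(L)\subset c_w(L)$ and $(w_k+\epsilon\mathsf N_k)c_w(L)\subset c_{w'}(L)$. If $w_k\ne0$, the inverse of $w_k+\epsilon\mathsf N_k$ lies in $A[\epsilon\mathsf N_k]$, so $c_{w'}(L)=c_w(L)$. All the assertions follow.
\end{proof}

For a special class put $E^*=E_r+\kappa_i\epsilon^{-1}E_i$ if $i\ge1$, and $E^*=E_r$ if $i=0$.

\begin{prop}\label{structure}
We have $L_1=\cG$. If $\alpha\ne0$, then $P$ is injective, and for each class $\chi$ the module $\cG_S:=P(\cG)_S$ is generated by:
\begin{itemize}
\item the $E_l$ such that $l\ge r$, $\chi$ consists of ordinary weights of level $l$, and $S\subset S_l$;
\item if $\chi$ is special, $\epsilon E_r$ when $S\subset S_r$, and $E^*$ when $S\subset S_i$.
\end{itemize}
\end{prop}

\begin{proof}
Let $V_S$ be the module with these generators. If $\alpha=0$, a class belongs to at most one level $l$; we then put $V_S=\epsilon^{-1}AE_l$ for $S\subset S_l$, and $V_S=0$ otherwise. Lemma~\ref{beta}, Claim~\ref{glue} and \eqref{support} give $P(\cG)_S\subset V_S$.

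We show that $V_S\subset P(L_1)_S$. Let $\chi$ consist of weights of level $l$. Choose $m'$ with $D_{l-1}\le m'<D_l$ and $w=-v_l(m')-\alpha N_l\in\chi$; then $S(w)=S_l$. Put $m=n-1-m'$ and $h=h_m/f$. At level $t$, all weights occurring for $h$ are $\ge-v_t(m')-\alpha N_t$. So $c_{t,w}(h)=0$ for $t<l$, while $c_{l,w}(h)$ is a nonzero constant times $I_l(b_l,-1)$. Its order is $-1$ if $l<r$, $1$ if $w$ is special of level $l$, and $0$ otherwise. By descending induction on $l$ and \eqref{rules}, we obtain all the generators; for $E^*$ we use $l=i$ and Claim~\ref{glue} if $i\ge1$, and Lemma~\ref{special} if $i=0$. Thus $P(L_1)=P(\cG)$.

It follows that $P(\cG)$ has rank $\sum(D_l-D_{l-1})=n-1$ over $\cO$. By \eqref{red1} and \eqref{red2}, $\cG$ has rank at most $n-1$. So $\ker P$ is the torsion of $\cG$.

Let a prime $\pi\in\cO$ kill a nonzero class $hf^s$. Then $\pi hf^s=\partial_y(\phi f^s)$ with $\pi\nmid\phi$, and $\phi_y/\phi\equiv-sf_y/f\bmod\pi$. Taking residues, $s$ is rational modulo $\pi$, so $\pi=\epsilon$ up to a unit. As $f$ has simple roots, $\alpha=0$ and $\phi\bmod\epsilon$ does not depend on $y$. Our class is therefore in $\bc[[x]]f_yf^{s-1}$. It is not divisible by $\epsilon$, because $f_y/f$ has nonzero residues. Hence the torsion is zero if $\alpha\ne0$, and is $\bc[[x]]f_yf^{s-1}\subset L_1$ if $\alpha=0$.
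\end{proof}

\begin{dfn}
Let $\alpha\ne0$, let $\chi$ be a class and let $S\ne\emptyset$. The matrix $\mathsf M(\chi,S)$ has a column for each $(m,w)$ with $0\le m<n$, $w\in\chi$ and $S(w)=S$. Its rows are the values at $\epsilon=0$ of:
\begin{itemize}
\item[(R1)] $c_{l,w}(h_m)$, for each $l\ge r$ such that $\chi$ consists of ordinary weights of level $l$ and $S=S_l$;
\item[(R2)] $\epsilon^{-1}c_{r,w}(h_m)$, if $\chi$ is special, $S=S_r$ and $|S_r\setminus S_i|\ge2$;
\item[(R3)] $c_{r,w}(h_m)$, if $\chi$ is special and $S=S_i$.
\end{itemize}
\end{dfn}

\begin{thm}\label{crit}
For every $f\in\cQ$ we have $R_f\subset(0,2)$. Moreover, for $\alpha\in(0,1)\cap\bq$:
\begin{enumerate}
\item $\alpha\in R_f$ if and only if $\ord c_{l,w}(h)<|S(w)|$ for some $h\in\bc\{x\}[y]$ and some weight $w$ of a level $l\ge r$.
\item $1+\alpha\in R_f$ if and only if the rows of some $\mathsf M(\chi,S)$ are linearly dependent.
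\end{enumerate}
\end{thm}

\begin{proof}
The first assertion follows from Lemma~\ref{image} and $L_1=\cG$. Let $\alpha\ne0$. By \eqref{red1}, $(L_p)_\emptyset=\cG_\emptyset$ for all $p$.

(1) The generators of $L_{-1}$ have only weights $\ge0$. So Lemma~\ref{cube} gives $(L_{-1})_S=\epsilon^{|S|}\mathsf N_S\cG_\emptyset$. If $L_0=L_{-1}$, it follows that $\ord c_{l,w}(h)\ge|S(w)|$ for all $l\ge r$. Conversely, assume these inequalities. By Lemma~\ref{special}, $S_i=\emptyset$ for every special class. So when $S=S(w)\ne\emptyset$ and $i\ge1$, we have $\mathsf N_SE_i=0$ and $c_{i,w}=0$. Thus $(L_{-1})_S$ is generated by the $\epsilon^{|S|}E_l$ with $l\ge r$ and $S\subset S_l$, and it contains $c_w(P(hf^s))$ by \eqref{support}. Hence $L_0=L_{-1}$.

(2) Put
\[
\cG'_S=\epsilon\cG_S+\sum_k\epsilon\,\mathsf N_k\cG_{S\setminus\{k\}}+\sum_{S'\supsetneq S}\cG_{S'} .
\]
If $\cG_S=(L_0)_S+\cG'_S$ for all $S$, then $\cG_S=(L_0)_S$ for all $S$. This follows by iteration, since at most $d$ consecutive steps avoid a factor $\epsilon$. By Lemma~\ref{cube}, the image of $(L_0)_S$ in $\cG_S/\cG'_S$ is spanned by the $c_w(P(h_mf^s))$ with $S(w)=S$.

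It remains to compute $\cG_S/\cG'_S$ for $S\ne\emptyset$. An ordinary $E_l$ survives exactly when $S=S_l$. For a special class we have, with $N_0=0$,
\[
\epsilon\,\mathsf N_kE^*=N_{i,k}\,\epsilon E^*+(N_{r,k}-N_{i,k})\,\epsilon E_r,\qquad N_r\ne N_i .
\]
So $E^*$ survives exactly when $S=S_i$. The vector $\epsilon E_r$ dies if $S\ne S_r$, if $S\subset S_i$, or if $|S\setminus S_i|=1$, and it survives otherwise. The coordinates of the quotient are thus (R1), (R2) and (R3). So $L_0=\cG$ if and only if every matrix has independent rows.
\end{proof}

\section{Determination of the common roots}

From now on $\alpha\in(0,1)\cap\bq$.

\begin{thm}\label{main}
For any characteristic exponents, in any dimension, $\cB\subset\CR\subset\cB\cup\cX$.
\end{thm}

The theorem is the combination of Propositions~\ref{lower}, \ref{kill} and \ref{upper}. We need two preliminaries.

Every element of $\frac1{D_l^k}\bz$ has a unique expression
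\begin{equation}\label{std}
b_0+\sum_{t\le l}b_t\gamma_t^k,\qquad b_0\in\bz,\quad0\le b_t<n_t^k,
\end{equation}
and $\lambda_{l,k}+\sum_{t\le l}(n_t^k-1)\gamma_t^k=n_l^k\gamma_l^k$. This implies $n_t^k\gamma_t^k\in\Gamma_{t-1}^k$ (with $\Gamma^k_0=\bn$). So the element \eqref{std} is in $\Gamma_l^k$ if and only if $b_0\ge0$.

\begin{lema}\label{num}
Let $\alpha\in C_{l,k}$. If $\alpha N_{l,k}>n_l^k\gamma_l^k$, and in particular if $\alpha e_l\ge1$, then $(\alpha-\alpha_{l,k})N_{l,k}\in\Gamma_l^k$.
\end{lema}

\begin{proof}
Write $\alpha N_{l,k}-1-\lambda_{l,k}$ as in \eqref{std}. The inequality gives $b_0>-1$. If $\alpha e_l\ge1$, then $\alpha N_{l,k}=\alpha e_ln_l\gamma_{l,k}\ge n_l^k\gamma_l^k$. Equality would force $\alpha e_l=1$ and $n_l^k=n_l$. But then the weights are the elements of $M_l\setminus M_{l-1}$, and none has $w_k\in\bz$.
\end{proof}

Suppose that $\alpha\notin\cB^-$. By the lemma, $n_l^k=n_l$ for $1\le l<r$ and $k\in K_l$, and $S_i=\emptyset$ for all special classes. Lemma~\ref{special} then gives
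\begin{equation}\label{auto}
c_{r,w}(h)\in\epsilon A\quad\text{if $\alpha\notin\cB^-$, $w$ is special and }S(w)\ne\emptyset.
\end{equation}

Next, fix a level $l$ and $\emptyset\ne S\subset K_l$. Let $R^S$ be the ring of convergent series with exponents $\mu\in M_{l-1}$ such that $\mu\ge0$ and $\mu_k\in\bz$ for $k\in S$. It is generated over $\bc\{x\}$ by finitely many $x^\mu$. We extend $c_{l,w}$ to $R^S[y]$ by
\begin{equation}\label{shift}
c_{l,w}(x^\mu h)=c_{l,w-\mu}(h).
\end{equation}
The weights $w$ and $w-\mu$ are of the same kind, and $S\subset S(w)$ implies $S\subset S(w-\mu)$.

For $t<l$, let $f_t^S\in R^S[y]$ be the monic polynomial whose roots are the distinct $\sigma\zeta_t$, where $\sigma$ acts only on the $x_k^{1/n}$ with $k\in S$. Let $n_t^S$ be the index of the projection of $M_{t-1}$ to $\bq^S$ in that of $M_t$. Then $\deg f_t^S=n_1^S\cdots n_t^S$. So the \emph{$S$-monomials}
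\[
h=\prod_{t\le l}(f_{t-1}^S)^{b_t},\qquad0\le b_t<n_t^S\ \text{ for }t<l,\qquad b_l\ge0,
\]
form an $R^S$-basis of $R^S[y]$. Put $\gamma_1^S=\lambda_1$, $\gamma_{t+1}^S=n_t^S\gamma_t^S+\lambda_{t+1}-\lambda_t$, and $w(h)=\lambda_l+\sum b_t\gamma_t^S-\alpha N_l$. At level $l$, the leading term of $h$ is a multiple of $x^{\sum b_t\gamma_t^S}u^{b_l}$. Lemma~\ref{coef} and its proof apply to $h$, with $w(h)$ in place of $w_l(m)$ and $0$ in place of $m_l$. For $S=\{k\}$, the $k$-th coordinate of $\gamma_t^S$ is $\gamma_t^k$.

\begin{prop}\label{lower}
$\cB^-\subset\CR$.
\end{prop}

\begin{proof}
Let $\alpha\in\cB^-$ come from $C_{l,k}$ or $C_l$. We apply Theorem~\ref{crit}(1).

If $l<r$, then $\alpha\in C_{l,k}$, and there is a special class with $i=l$ and $k\in S_i$. Lemma~\ref{special} applies.

Suppose that $l\ge r$ and $\alpha e_l>1$. If $\alpha$ comes from $C_{l,k}$, take a class $\chi$ of ordinary weights with $\chi_k=\bz$. If it comes from $C_l$, take $\chi=\bz^d$. Choose $m<D_l$ with $w=w_l(m)\in\chi$. By \eqref{wl}, $S(w)=S_l$. In the first case $c_{l,w}(h_m)$ is a unit and $k\in S_l$. In the second its order is at most $1$ and $|S_l|=|K_l|\ge2$.

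Suppose that $\alpha e_l<1$. Write $(\alpha-\alpha_{l,k})N_{l,k}$ as in \eqref{std}, with $b_0\ge0$. The $\{k\}$-monomial $h$ with exponents $b_t$ has $w(h)_k=-1-b_0$. If we had $b_l=n_l-1$, then $n_l^k=n_l$ and $\alpha N_{l,k}\in\frac1{D_{l-1}^k}\bz$, which contradicts $\alpha\in C_{l,k}$. So $w(h)$ is a weight. At $\epsilon=0$ the integral $I_l(b_l,0)$ is convergent and positive. Hence $c_{l,w(h)}(h)$ is a unit, and \eqref{shift} concludes.
\end{proof}

Let $l\ge r$ and $|S|\le2$. A pair $(h,\delta)$, formed by an $S$-monomial and a vector $\delta\ge0$ of $M_l$, is \emph{critical} if $w=w(h)+\delta$ is a weight with $S\subset S(w)$, ordinary if $|S|=1$ and special if $|S|=2$.

\begin{lema}\label{pivot}
Let $\alpha\notin\cB^-$, and fix $l$ and $S$. For a critical pair we have $b_l<n_l$ and $\delta\ne0$, and $\delta$ determines $h$. Moreover $\partial c_{l,w}(h)/\partial\eta_{l,\delta}$ has order $|S|-1$.
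\end{lema}

\begin{proof}
Let $S=\{k\}$. Then $\alpha\in C_{l,k}$, and $\delta=0$ would give $\alpha\in\cB^-$. From $w_k<0$ and Lemma~\ref{num} we get $b_l\gamma_l^k<\alpha N_{l,k}\le n_l^k\gamma_l^k$, so $b_l<n_l^k$. Now $\delta$ determines $\sum b_t\gamma_t^k$ modulo $\bz$, hence $h$.

Let $|S|=2$. Then $l=r$ and $\alpha\in C_r$, so $\theta=\alpha e_{r-1}$ is an integer smaller than $n_r$. For $t<r$ we have $n_t^S=n_t$ whenever $S$ meets $K_t$. So $\gamma_{r,k}^S=\gamma_{r,k}$ for $k\in S$, and $w_k<0$ gives $b_r<\theta$. Given $\delta$, the condition $w\in M_{r-1}$ determines $b_r$, and then $S\subset S(w)$ determines the other $b_t$. If $\delta=0$, then $b_r+1=\theta$ and $c_{r,w}(h)$ is a unit, against \eqref{auto}.

In both cases the last assertion follows from Lemmas~\ref{beta} and \ref{coef}.
\end{proof}

\begin{prop}\label{kill}
If $\alpha\notin\cB^-\cup\cX$, there is $f\in\cQ$ with $\alpha\notin R_f$.
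\end{prop}

\begin{proof}
Each level has at most one slot. We use the following statement, proved in Appendix~\ref{app}.

\begin{clm}\label{ift}
There is $f\in\cQ$ such that all $\eta_t$ have their exponents in $\Sigma$ and, at each level $l\ge r$ with a slot $S$, we have $\ord c_{l,w(h)+\delta}(h)\ge|S|$ for all critical pairs.
\end{clm}

Take this $f$, a level $l\ge r$, and $h\in\bc\{x\}[y]$. Suppose that $c_{l,w}(h)\ne0$ and $S(w)\ne\emptyset$. Then $w+\alpha N_l\in\lambda_l+\bn^d+\bn\lambda_1+\Sigma$. If $w$ is special and $|S(w)|=1$, then $\ord c_{l,w}(h)\ge1$ by \eqref{auto}. Otherwise $S(w)$ is the slot $S$ of level $l$. Expanding $h$ in $S$-monomials and using \eqref{shift}, we get $\ord c_{l,w}(h)\ge|S|$. By Theorem~\ref{crit}(1), $\alpha\notin R_f$.
\end{proof}

A property holds for \emph{generic} $f$ if it holds outside the zero set of a nonzero polynomial in finitely many of the $a_t$ and $\eta_{t,\delta}$.

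\begin{prop}\label{upper}
If $\alpha\in\cB^+$, then $1+\alpha\in\CR$. Otherwise $1+\alpha\notin R_f$ for generic $f$.
\end{prop}

\begin{proof}
Say that the row of level $l$ of $\mathsf M(\chi,S)$ \emph{meets} the column $(m,w)$ if $w\ge w_l(m)$. If it does not, the entry is zero. The next statement is proved in Appendix~\ref{app}.

\begin{clm}\label{hall}
The rows of $\mathsf M(\chi,S)$ are independent for generic $f$, unless one of the following holds:
\begin{itemize}
\item[(a)] a row of type {\rm(R1)} or {\rm(R2)} meets no column;
\item[(b)] $|S|=d$, and some set $J$ of rows meets fewer than $|J|$ columns.
\end{itemize}
\end{clm}

In cases (a) and (b) the rows are dependent for every $f$. By Theorem~\ref{crit}(2), it remains to see that one of these cases occurs exactly when $\alpha\in\cB^+$.

If $|S|=d$, then $\chi=\bz^d$ and the rows are indexed by $J_\alpha$. The row $l$ meets $(m,-\one-\mu)$ if and only if $(m,\mu)\in Z_l$. So (b) means $\alpha\in\cH$.

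A row of level $l$ meets no column if and only if $\alpha<\alpha_{l,k}$ for some $k\in S$, since the coordinates of $w$ outside $S$ can be taken large. For such a row we have $\alpha\in C_{l,k}$ in type (R1) and $\alpha\in C_l$ in type (R2). Conversely, let $\alpha<\alpha_{l,k}$. If $\alpha\in C_{l,k}$, then $l\ge r$ by Lemma~\ref{num}, and there is a row (R1) with $k\in S$. If $\alpha\in C_l$, then $\mathsf M(\bz^d,K_l)$ has a row (R2).
\end{proof}

\begin{cor}\label{generic}
Let $\cB^{\rm gen}$ consist of the $\alpha\in C_{l,k}$ with $\alpha\ge\alpha_{l,k}$, and of the $\alpha\in C_l$ with $\alpha\ge\alpha_{l,k}$ for at least two $k\in K_l$. Then $R_f\cap(0,1)\subset\cB^{\rm gen}$ for all $f\in\cQ$, and for generic $f$
\[
R_f=\cB^{\rm gen}\cup\{1\}\cup(1+\cB^+).
\]
\end{cor}

\begin{proof}
We have $\alpha\in\cB^{\rm gen}$ if and only if some level $l$ has a weight $w\ge w_l(0)$ which is ordinary with $|S(w)|\ge1$ or special with $|S(w)|\ge2$. This holds on $\cB^-$; for $C_l$ see the proof of Proposition~\ref{lower}. Let $\alpha\notin\cB^-$. Such a weight is necessary for $\alpha\in R_f$, by Theorem~\ref{crit}(1) and \eqref{auto}. If it exists, then $l\ge r$ by Lemma~\ref{num}, and $\ord c_{l,w}(1)<|S(w)|$ for generic $f$, by Lemmas~\ref{beta} and \ref{coef}. The roots in $(1,2)$ are given by Proposition~\ref{upper}; only finitely many $\alpha$ give matrices with a row.
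\end{proof}

\section{The exceptional set}\label{sec:exc}

If $\alpha\notin\cB^-$ and the level $l$ has a slot, then $\alpha e_l<1$, by Lemma~\ref{num} and the definition of $\cB^-$. Each $k$ in a slot satisfies $\alpha D_l^kN_{l,k}\in\bz$. So for $\alpha\in\cX$ there are $l$ and $k\ne k'$ in $K_l$ with
\[
\alpha e_l<1,\qquad\alpha\,e_{l-1}\gcd\big(D_l^k\gamma_{l,k},\,D_l^{k'}\gamma_{l,k'}\big)\in\bz .
\]
For coprime exponents, this level is $l=r$, and
\begin{equation}\label{small}
\alpha=\theta/e_{r-1},\qquad\theta\in\{1,\dots,n_r-1\}.
\end{equation}
In particular $|\cX|\le\sum(n_l-1)$ in that case.

\begin{thm}\label{equal}
We have $\CR=\cB$ in each of the following cases:
\begin{enumerate}
\item $d=1$;
\item $g=1$;
\item $d=2$, the exponents are coprime, and $n_l^k=n_l$ for all $l$ and $k\in K_l$;
\item the exponents are coprime and $\lambda_{l+1}\ge n\,n_l\gamma_l$ for $1\le l<g$.
\end{enumerate}
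\end{thm}

\begin{proof}
In the first three cases $\cX=\emptyset$. This is clear for $d=1$. If $g=1$, then $\Sigma=\{0\}$ and a slot would give a critical pair $(y^b,0)$, against Lemma~\ref{pivot}. In case (3), take $\alpha$ as in \eqref{small}. The weights of level $r$ lie in $M_r$. Since $n_r^k=n_r$, those with an integer coordinate in $K_r$ are special. So $\{1,2\}$ is the only possible slot. Case (4) follows from \eqref{small} and the next statement, proved in Appendix~\ref{app}.
\end{proof}

\begin{clm}\label{sep}
Assume that $\lambda_{l+1}\ge n\,n_l\gamma_l$ for $1\le l<g$. If $\alpha\notin\cB^-$ is as in \eqref{small}, then $\alpha\notin\CR$.
\end{clm}

For surfaces no hypothesis is needed in order to compute $\CR$.

\begin{thm}\label{surf}
Let $d=2$, let $Q$ be an integer with $Q\one\ge N_g$, and let $\alpha\notin\cB^-$. Then $\alpha\in\CR$ if and only if the conditions
\begin{equation}\label{finite}
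\ord c_{l,w}(h_m)\ge|S(w)|,\qquad l\ge r,\quad0\le m<n,\quad w_l(m)\le w\le2Q\one,
\end{equation}
have no solution with all $a_t\ne0$.
\end{thm}

The integrals occurring in one $c_{l,w}$ are proportional over $\bq(s)$. So \eqref{finite} is a finite system of polynomial equations with algebraic coefficients, and its solvability can be decided by elimination. The proof is a variant of that of Claim~\ref{ift} and is given after it.

\section{Examples}

\begin{ejm}
Let $d=1$ and $\bar\beta_l=n\gamma_l$. Then $C_{l,1}$ is the set of $\alpha$ with $n_l\bar\beta_l\alpha\in\bz$ and $\bar\beta_l\alpha,\,e_{l-1}\alpha\notin\bz$. If the monodromy has distinct eigenvalues, these sets are disjoint and $\cH$ adds nothing to $\cB^+$. For $g=2$, the set $\cB\setminus\{1\}$ is then the set $B_{11}\cup B_{21}$ of \cite{ACLM}.

With repeated eigenvalues $\cH$ is needed. For $\lambda_1=\frac73$, $\lambda_2=\frac{91}{30}$ and $\alpha=\frac{11}{210}$, we have $J_\alpha=\{1,2\}$ and $Z_1=Z_2=\{(0,0)\}$. So $\frac{221}{210}\in\CR$. We warn the reader that this disagrees with Yano's formula for the generic $b$-exponents \cite{Y,B21}, which counts $\frac{11}{210}$ twice and which we have not used. There is a direct check. The periods of a form $h\,dx\wedge dy/df$ with $h(0)=0$ only involve $t^{\beta-1}$ with $\beta\ge\frac{13}{210}$. So the coefficients of $t^{11/210-1}$ span a space of dimension at most one.
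\end{ejm}

\begin{ejm}
Let $\lambda_1=(\frac32,\frac12)$ and $\lambda_2=(\frac53,\frac23)$. Then $n_1=2$, $n_2=3$, $N_1=(9,3)$ and $N_2=(\frac{19}2,\frac72)$, and Theorem~\ref{equal}(3) applies. The sets $C_{l,1}$ and $C_{l,2}$ contribute the common roots of the plane branches with characteristic sequences $(6,9,10)$ and $(3,7)$. The sets $C_1=\{\frac16,\frac12,\frac56\}$ and $C_2=\{\frac13,\frac23\}$ contribute $\frac12,\frac56,\frac76,\frac43$. There are no other common roots. The number $\frac23$ is a generic root which is not common.
\end{ejm}

\begin{ejm}
Let $\lambda_1=(\frac32,\frac32)$ and $\lambda_2=(\frac53,\frac53)$. In both coordinates we find the data of the branch $(6,9,10)$:
\[
N_{1,k}=9,\quad N_{2,k}=\tfrac{19}2,\quad\alpha_{2,k}=\tfrac{16}{57},\quad\Gamma_2^k=\tfrac16\langle6,9,19\rangle .
\]
The numbers $\frac{17}{57}$ and $\frac{20}{57}$ lie in $\cX$, and neither is a common root for that branch. We show that
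\[
\tfrac{17}{57}\in\CR\setminus\cB,\qquad\tfrac{20}{57}\notin\CR .
\]

Put $t=(x_1x_2)^{1/6}$. It is not a product of two nonconstant monomials with exponents in $M_2$. Let $f\in\cQ$ be arbitrary, let $\eta$ be the coefficient of $t$ in $\eta_2$, and put $\kappa=3a_2/2a_1\ne0$. Modulo monomials other than $1$ and $t$,
\[
F_2\equiv(1-u^3+3\eta tu)(1+\kappa tu).
\]
For $\alpha=\frac{17}{57}$, the coefficient of $t$ corresponds to $w=(-1,-1)$, and
\[
c_{2,w}(1)=a_2s\big(3\eta I_2(1,-1)+\kappa I_2(1,0)\big)=a_2I_2(1,0)\big((3s+2)\eta+\kappa s\big).
\]
The last factor is a nonzero polynomial of degree at most $1$ in $s$. So $\ord c_{2,w}(1)\le1<|S(w)|$, and $\frac{17}{57}\in R_f$.

For $\alpha=\frac{20}{57}$ take $\zeta=t^9+t^{10}(1+\eta't^3+\eta''t^4)$. The only coefficient $c_{l,w}(y^a)$ with $S(w)\ne\emptyset$ which can be nonzero is
\[
c_{2,(-1,-1)}(1)=c^0+(3s+2)I_2(1,0)(\kappa s\eta'+\eta''),
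\]
where $c^0\in A$ does not depend on $\eta',\eta''$. A suitable choice of $\eta',\eta''$ gives it order at least $2$, and then $\frac{20}{57}\notin R_f$.
\end{ejm}

\appendix
\section{Technical proofs}\label{app}

\begin{proof}[Proof of Claim~\ref{glue}]
By $\cO$-linearity we may assume that $h\in\bc[y,1/f]$. We take the forms $\omega_{l,\nu}$ at $\epsilon=0$. The sign $\sim$ means equality up to a nonzero factor independent of $h$ and $w$.

Let $0\le l<r$ and let $x\in(\bc^*)^d$ be small. Let $\rho_l(x)$ be the integral of $hf^{-\alpha}dy$ along a circle which encloses exactly the $e_l$ roots $\sigma\zeta$ with $\sigma\zeta_l=\zeta_l$. This makes sense because $\alpha e_l\in\bz$. We can take the circle $|u|=2$ at level $l+1$. If $l\ge1$, we can also take a small circle about $u=1$ at level $l$. Our expansions converge uniformly on these circles. So the coefficient $\rho_{l,w}$ of $x^w$ in $\rho_l$ satisfies
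\[
\rho_{l,w}\sim\oint_{|u|=2}\omega_{l+1,\,w+\alpha N_{l+1}},\qquad
\rho_{l,w}\sim\res_{u=1}\omega_{l,\,w+\alpha N_l}\quad(l\ge1).
\]
If $1\le l<r$ and $w\in M_{l-1}$, the form $\omega_{l,w+\alpha N_l}$ is rational and invariant under $u\mapsto\xi u$, $\xi^{n_l}=1$. Its $n_l$ finite residues are equal, so $\rho_{l-1,w}\sim\rho_{l,w}$. Hence $\rho_{i,w}\sim\rho_{r-1,w}$ for $w\in\chi$.

Consider a form $u^a(1-u^{n_r})^\beta du$, $\beta=b-\alpha e_r$, occurring at a special weight. Then $q=\beta+\frac{a+1}{n_r}$ is an integer. Its integral on $|u|=2$ is $\sim(-1)^{b+q}\binom\beta q$, by the binomial series at infinity; the binomial coefficient is $0$ for $q<0$. The same holds for $I_r(a,b)|_{\epsilon=0}$, by the reflection formula. Therefore $\rho_{i,w}\sim\rho_{r-1,w}\sim c_{r,w}(h)|_{\epsilon=0}$.

If $i\ge1$, then \eqref{loop} gives $\epsilon c_{i,w}(h)|_{\epsilon=0}\sim\res_{u=1}\omega_{i,w+\alpha N_i}\sim\rho_{i,w}$. If $i=0$, we can compute $\rho_0$ on $|y|=1$. It is then holomorphic at $x=0$, so $\rho_{0,w}=0$ when $S(w)\ne\emptyset$.
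\end{proof}

\begin{proof}[Proof of Claim~\ref{ift}]
If the level $l\ge r$ has a slot $S$, let $\Delta_l$ be the set of $\delta\in\Sigma$ which occur in a critical pair. Otherwise put $\Delta_l=\emptyset$. By Lemma~\ref{pivot}, $0\notin\Delta_l$, each $\delta\in\Delta_l$ has a unique partner $h_\delta$, and there are finitely many partners.

We work in the Banach algebra $\ell^1(\Sigma)$ of series with exponents in $\Sigma$ and summable coefficients. We take $a_t=\tau^t$ and $\eta_t\in\ell^1(\Delta_t)$. The normalized factors are polynomials in $u$, $\tau$ and the conjugates of the $\eta_t$, with coefficients in $\ell^1(\Sigma)$. So are $F_l$ and the normalization $H$ of an $S$-monomial. In particular, critical pairs with $\delta\notin\Sigma$ give zero. At $(\tau,\eta)=(0,0)$ we have $F_l=(1-u^{n_l})^{e_l}$ and $H=u^{b_l}$. Since $\alpha e_l\notin\bz$, formula \eqref{loop} shows that $\int_0^1HF_l^s\,du$ is a holomorphic function of $(\epsilon,\tau,\eta)$ near $0$, with values in $\ell^1(\Sigma)$.

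For $\delta\in\Delta_l$, take the coefficient of $\epsilon^{|S|-1}x^\delta$ in this integral for $h_\delta$. These coefficients define a holomorphic map $\Phi_l(\tau,\eta)$ with values in $\ell^1(\Delta_l)$, and $\Phi_l(0,0)=0$. For $\tau=0$, the map $\Phi_l$ does not depend on the $\eta_t$ with $t>l$. Its differential in $\eta_l$ at the origin is diagonal, by the computation in Lemma~\ref{coef}. The diagonal entries take finitely many values, which are nonzero by Lemma~\ref{pivot}.

So the differential of $\Phi=(\Phi_l)_l$ in $\eta$ is block triangular and invertible. By the implicit function theorem, $\Phi(\tau,\eta)=0$ has a solution for each small $\tau\ne0$. It gives a convergent series \eqref{root}. When $|S|=2$, the coefficients of $\epsilon^0$ vanish by \eqref{auto}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surf}]
If $\alpha\notin R_f$, then $f$ solves \eqref{finite} by Theorem~\ref{crit}(1). Conversely, take a solution. By \eqref{red2}, \eqref{auto} and \eqref{shift}, it is enough to find $f$ such that, for all $l\ge r$:
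\begin{itemize}
\item[(i)] $\ord c_{l,w}(h_m)\ge2$ whenever $|S(w)|=2$;
\item[(ii)] $\ord c_{l,w(h)+\delta}(h)\ge1$ for the critical pairs of $S=\{1\}$ and of $S=\{2\}$.
\end{itemize}
Call a critical pair \emph{near} if $\lambda_l+\delta\le Q\one$; then $w(h)+\delta\le2Q\one$. Our solution satisfies (i), and it satisfies (ii) for near pairs, by \eqref{red2} and \eqref{shift}. These conditions involve only variables of height $\le Q\one$. We fix those variables and rescale them by $x\mapsto\tau^nx$, which preserves the conditions. The ratios $a_{t+1}/a_t$ and the fixed $\eta_{t,\delta}$ become polynomials in $\tau$ which vanish at $0$.

A critical pair of $S=\{k\}$ has $(\lambda_l+\delta)_k<Q$. If it is not near, the other coordinate exceeds $Q$. So $\delta$ determines $k$, and hence $h$ by Lemma~\ref{pivot}. Let $\Delta_l$ be the set of these $\delta$. We take the $\eta_{l,\delta}$, $\delta\in\Delta_l$, as unknowns and set the remaining variables to zero. The preceding proof, with $\{\delta\in M_g\mid\delta\ge0\}$ in place of $\Sigma$, solves the remaining equations (ii) for small $\tau\ne0$.
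\end{proof}

\begin{proof}[Proof of Claim~\ref{hall}]
Regard the $a_t$ and $\eta_{t,\delta}$ as indeterminates, and let $\phi_l$ be the row of level $l$. If the rows are independent over the field of rational functions, a nonzero minor proves the assertion. Otherwise take a minimal dependent set $J$, with a relation $\sum_{l\in J}\beta_l\phi_l=0$ in which all $\beta_l\ne0$. A row (R3) is nonzero by Lemma~\ref{special}, and it has the lowest level. So it is not the last row of $J$.

For a column $z=(m,w)$ put $\delta_t(z)=w-w_t(m)$ and $j_t(z)=\lambda_t+\delta_t(z)$. By \eqref{wl},
\[
j_{t+1}(z)-j_t(z)=(\alpha e_t-m_t)(\lambda_{t+1}-\lambda_t).
\]
Suppose that the row $l$ meets $z$. For $k\in S$ we have $m_{l-1}\gamma_{l,k}\le v_l(m)_k<\alpha N_{l,k}$. Hence $m_t<\alpha e_t$ for all $t\ge l-1$, and $j_t(z)$ is strictly increasing for $t\ge l$.

For a column $z$ met by $J$, let $l(z)$ be the last row of $J$ meeting it, and $j(z)=j_{l(z)}(z)$. We discard $z$ if this row is of type (R3). With $l=l(z)$, let $\partial_z$ be the derivative with respect to $\eta_{l,\delta_l(z)}$, or to $a_l$ if $\delta_l(z)=0$. This variable has height $j(z)$. By Lemmas~\ref{beta} and \ref{coef}, $\partial_z\phi_l(z)\ne0$; in type (R2) we use $m_{l-1}<\alpha e_{l-1}$ if $\delta_l(z)>0$, and Lemma~\ref{special} if $\delta_l(z)=0$. The vector
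\[
\psi_z=\sum_{t\in J}\beta_t\,\partial_z\phi_t=-\sum_{t\in J}(\partial_z\beta_t)\,\phi_t
\]
lies in a space of dimension $|J|-1$. By the bound on heights, $\psi_z(z)=\beta_l\partial_z\phi_l(z)\ne0$, and $\psi_z(z')=0$ unless $j(z)\le j(z')$. So vectors $\psi_z$ with distinct $j(z)$ are independent, and
\begin{equation}\label{count}
j\text{ takes fewer than }|J|\text{ values.}
\end{equation}

If there is $k\notin S$ and the last row of $J$ meets a column, increasing $w_k$ produces infinitely many values of $j$. So (a) holds when $|S|<d$.

Let $|S|=d$; there is then no row (R3). We prove that $j$ is injective, which gives (b) by \eqref{count}. First we show that
\begin{equation}\label{ml}
m_l=\lfloor\alpha e_l\rfloor\quad\text{for }z=(m,w),\ l=l(z).
\end{equation}
Otherwise $m_l+1<\alpha e_l$. Since $\alpha N_l\in M_l$, there is $m^*$ with $m_l^*=m_l$ and $w^*=w_l(m^*)\in\bz^d$. By \eqref{wl}, all coordinates of $w^*$ are negative. So $z^*=(m^*,w^*)$ is a column, and $\phi_l(z^*)\ne0$ by Lemmas~\ref{beta}, \ref{coef} and \ref{special}. For $t<l$ we have $m_t^*+1\le(m_l+1)D_l/D_t<\alpha e_t$, hence $\delta_t(z^*)<0$. For $t>l$ we have $\delta_t(z^*)=\delta_t(z)-\delta_l(z)\le\delta_t(z)$. So no other row of $J$ meets $z^*$. This contradicts the relation, and \eqref{ml} follows.

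Now let $j(z)=j(z')$, with $l=l(z)\le l'=l(z')$. If $l<l'$, then $j_{l'}(z)>j(z')\ge\lambda_{l'}$, so the row $l'$ meets $z$, which is absurd. Thus $l=l'$. By \eqref{ml}, $m_l=m'_l$. Also $v_l(m)\equiv v_l(m')\bmod\bz^d$. Hence $m=m'$ and $z=z'$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{sep}]
Put $p=n_r$ and $q=\lambda_r-\lambda_{r-1}$. We have $\alpha N_r=\theta\gamma_r$, and $\gamma_r-q$ equals $n_{r-1}\gamma_{r-1}$, or $0$ if $r=1$. So $\lambda_r+\theta q\ge\alpha N_r$. If $r<g$, then
\[
\alpha N_r\le\alpha N_{r+1}\le(1-\tfrac1p)(\lambda_{r+1}+p\gamma_r)\le\lambda_{r+1}.
\]
By \eqref{wl}, $w_l(0)\ge0$ for all $l>r$. So only the level $r$ matters in Theorem~\ref{crit}(1). There we may neglect the terms of $hF_r^sdy$ divisible by $x^{\lambda_r+\theta q}$ or by $x^{\lambda_{r+1}}$. In particular we may replace $f$ by $f_r^{e_r}$.

Take all $a_t=1$, and $\eta_t=0$ for $t\ne r$. At level $r$ write $f_{r-1}=\kappa x^{\gamma_r}z$, with $\kappa\in\bc^*$ and $z|_{x=0}=u$. The quotient $z/u$ is a polynomial in $x^qu$ whose coefficients have nonnegative exponents in $M_{r-1}$. Inverting, we get
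\[
y=Y(z)=\zeta_{r-1}+x^{\lambda_r}z\,W(x,x^qz),\qquad W(0,0)=1,
\]
where $W$ is convergent and its exponents in $x$ lie in $M_{r-1}$. We choose $\zeta_r=Y(1)$.

Let $\sigma$ run over representatives of the conjugates of $\zeta_{r-1}$, including $\sigma=1$. Write $\sigma x^{\gamma_r}=\xi_\sigma x^{\gamma_r}$. Then
\[
f_r=\prod_\sigma\prod_{\xi^p=1}\big(y-(\sigma Y)(\xi)\big),\qquad
f_{r-1}^p-(\kappa x^{\gamma_r})^p=\prod_\sigma\prod_{\xi^p=1}\big(y-(\sigma Y)(\xi/\xi_\sigma)\big).
\]
For $\sigma=1$ the inner products agree. For $\sigma\ne1$, the quotient $(y-(\sigma Y)(T))/(y-\sigma\zeta_{r-1})$ is a power series in $x^qT$ with constant term $1$. So both inner products equal $(y-\sigma\zeta_{r-1})^p(1+O(x^{pq}))$. Since $p>\theta$, we may replace $F_r$ by $(1-z^p)^{e_r}$.

For $h\in\bc\{x\}[y]$ write $h\,dy=\sum_{a\ge0}x^{\lambda_r+aq}\rho_a\,z^adz$. The series $\rho_a$ do not depend on $s$ and have nonnegative exponents in $M_{r-1}$. The change from $u$ to $z$ fixes $0$ and is close to the identity, so by \eqref{loop} we may integrate in $z$. Up to weights $\ge0$,
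\[
\sum_wc_{r,w}(h)\,x^w=\sum_{a<\theta}I_r(a,0)\,x^{\lambda_r+aq-\theta\gamma_r}\rho_a .
\]
Let $w$ occur in the term $a$, with $k\in S(w)$. If $a=\theta-1$, then $w$ is special and $c_{r,w}(h)$ is a constant times a unit, so it is zero by \eqref{auto}. If $a<\theta-1$, then $w\equiv(a+1-\theta)\lambda_r\bmod M_{r-1}$ is ordinary, and $n_r^k$ divides $\theta-a-1$. Thus $\theta>n_r^k$, and Lemma~\ref{num} gives $\alpha\in\cB^-$, which is excluded. Hence $c_{r,w}(h)=0$ whenever $S(w)\ne\emptyset$, and $\alpha\notin R_f$.
\end{proof}

\end{document}
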